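# Higher Adjoints of Convex Polytopes

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Each interior point of a convex polytope determines a projective irrational toric variety, and moving the point deforms that variety. We determine how the Hodge–Riemann forms on its intersection cohomology vary. Their determinant in degree $j$ is a rational function of the point, with a pole of order exactly $h_j(F)$ along each facet $F$ and no other poles. We call its numerator the $j$-th adjoint. Away from the facet hyperplanes, it vanishes exactly where hard Lefschetz fails. The zeroth adjoint is the adjoint of Wachspress and Warren, and the adjoints of a circuit are subresultants.

In dimension $2k$, the $(k-1)$-st adjoint is the determinant of a symmetric matrix of linear forms that is definite inside the polytope. This extends the hyperbolicity of adjoint curves of polygons to every even dimension. The degrees of the adjoints are coefficients of a two-variable polynomial that specializes to the toric $g$-polynomials of both the polytope and its dual.

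## 1. INTRODUCTION

Stanley introduced the toric $g$-polynomial of a polytope to record the intersection cohomology of a toric variety [20]. A polytope that is not rational has no toric variety in the classical sense. Barthel, Brasselet, Fieseler and Kaup [2, 3] and Bressler and Lunts [7, 8] constructed intersection cohomology directly from an arbitrary fan, and Karu proved the hard Lefschetz theorem and the Hodge–Riemann relations for it [14].

Pir [19] attached an irrational toric variety to every fan. He observed that these varieties deform, and proposed to study their deformations, along with those of the Wachspress varieties of Irving and Schenck [11], as a source of algebraic structure on spaces of polytopes.

The basic object of Wachspress's theory is the adjoint, the common denominator of the rational barycentric coordinates of a polytope [21, 22, 16]. The adjoint of a convex polygon is hyperbolic [15] and has a symmetric determinantal representation [10]. Hyperbolicity already fails in dimension three [15].

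We connect the two subjects through the deformation obtained by moving the center $p$ of the face fan of a polytope. We show that the determinant of the Hodge–Riemann form in degree $j$ is
$$\frac{A_j(p)}{\prod_F \ell_F(p)^{h_j(F)}}$$
in lowest terms, where $\ell_F$ is the equation of the facet $F$. The polynomial $A_0$ is the classical adjoint. In dimension $2k$ it is $A_{k-1}$ that is hyperbolic and has a definite determinantal representation. The polytope need not be rational, simple or simplicial. The closest earlier work that we know is that of Larson, Novik and Stapledon [17], who study Hodge–Riemann determinants modulo squares for generic Artinian reductions of simplicial complexes.

We also construct numbers $g_{i,j}$ such that $g_{0,j}$ is the toric $g$-vector, $g_{i,0}$ is that of the dual polytope, and $g_{1,j}=\deg A_j$. We conjecture that all of them are nonnegative, but we prove this only in the cases listed in Theorem 6.5.

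The paper is arranged as follows. Section 2 fixes notation, and Section 3 recalls the intersection cohomology of fans. We construct the higher adjoints in Section 4 and study their zeros in Section 5. Section 6 treats their degrees and the numbers $g_{i,j}$. Section 7 gives a summary and open questions.

## 2. SOME GEOMETRIC COMBINATORICS

Throughout, $P$ is a polytope of dimension $d\ge2$, and $\sigma$ is the cone over $P$ in a real vector space $V$ of dimension $n=d+1$. We fix a volume form $\det$ on $V$. For each facet $F$ of $\sigma$, we choose a linear form $\ell_F$ that vanishes on $F$ and is positive in the interior of $\sigma$.

### 2.1 The Toric $g$-Polynomial

The polynomial $g(\tau;t)=\sum_j g_j(\tau)t^j$ of a pointed cone $\tau$ of dimension $r$ is defined recursively. It equals $1$ when $r=0$. Otherwise it has degree less than $r/2$ and satisfies
$$t^r g(\tau;1/t)=\sum_{\rho\preceq\tau} g(\rho;t)\,(t-1)^{r-\dim\rho}.\tag{2.1}$$
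Put $h_j(\tau)=g_0(\tau)+\dots+g_j(\tau)$. For $j\le r/2$ this is the usual toric $h$-number. When $r=2k+1$, we write $\mu(\tau)=g_k(\tau)$. This number is unchanged when $\tau$ is replaced by its dual cone [5, 6].

### 2.2 Central Fans

Let $p$ be an interior point of $\sigma$. The images of the proper faces of $\sigma$ in $V/\mathbb Rp$ form a complete fan $\Sigma_p$. We give this quotient the volume form $\det(p,\cdot)$.

Let $\ell$ be a linear form with $\ell(p)=1$. Its restriction to $\partial\sigma$ is a strictly convex conewise linear function on $\Sigma_p$. Thus $\Sigma_p$ defines a projective irrational toric variety. Its combinatorial type is independent of $p$.

## 3. INTERSECTION COHOMOLOGY OF FANS

We recall the results that we need, referring to [6] for a survey. Linear forms have degree one.

Each fan $\Sigma$ of pointed cones carries a *minimal sheaf* $L$ of graded modules over the conewise polynomial functions, with $L(0)=\mathbb R$. We write $L(\Sigma)$ for its global sections, and $L^c(\tau)$ for the kernel of $L(\tau)\to L(\partial\tau)$.

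**Theorem 3.1** ([2, 7, 14]).

1. *The sheaf $L$ is flabby.*
2. *The modules $L(\tau)$ and $L^c(\tau)$ are free over the polynomial functions on $\tau$. The first has $g_j(\tau)$ generators of degree $j$. The second has $g_j(\tau)$ generators of degree $\dim\tau-j$.*
3. *If $\Sigma$ has convex support of full dimension, then $L(\Sigma)$ is free over the polynomial functions on the ambient space.*
4. *If $v$ lies outside the span of $\tau$, then $L(\tau+\mathbb R_{\ge}v)=L(\tau)[x]$, compatibly with restriction to faces. Here $x$ is the coordinate along $v$.*

In particular, $L^c(\tau)$ vanishes in degrees at most $\frac12\dim\tau$ when $\tau\ne0$.

Let $\Sigma$ have convex support of full dimension $m$, and let $\Delta$ be a simplicial subdivision. For a maximal cone $s$ of $\Delta$ with generators $v_i$ and dual coordinates $x_i$, put
$$\Phi_s=|\det(v_1,\dots,v_m)|\,x_1\cdots x_m.$$
There is a homomorphism from $L$ to the conewise polynomial functions on $\Delta$ that is the identity at the origin. Using it, form Brion's sum [9]
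$$\Omega_\Sigma(u,u')=\sum_s \frac{u|_s\;u'|_s}{\Phi_s},\qquad u,u'\in L(\Sigma).\tag{3.1}$$

**Theorem 3.2** ([3, 8, 9]). *The rational function (3.1) does not depend on the subdivision or on the homomorphism. For the fan of faces of $\sigma$, it restricts to a perfect pairing $L(\sigma)\times L^c(\sigma)\to\mathbb R[V]$. For a complete fan, $\sum_s f|_s/\Phi_s$ is a polynomial for every conewise polynomial $f$ on $\Delta$, and so it vanishes when $f$ has degree less than $m$.*

The intersection cohomology of $\Sigma_p$ is
$$IH_p=L(\partial\sigma)/p^\perp L(\partial\sigma),\tag{3.2}$$
where $p^\perp$ is the space of linear forms vanishing at $p$. The sum (3.1) induces a perfect pairing $\langle\ ,\ \rangle_p$ between $IH_p^j$ and $IH_p^{d-j}$.

**Theorem 3.3** (Karu [14]). *Let $p$ be interior and $0\le j\le d/2$. Then $\ell^{d-2j}\colon IH^j_p\to IH_p^{d-j}$ is bijective. The form $(-1)^j\langle \ell^{d-2j}u,u'\rangle_p$ is positive definite on the primitive classes, that is, on the kernel of $\ell^{d-2j+1}$ in $IH^j_p$.*

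We call $\langle \ell^{d-2j}u,u'\rangle_p$ the *Hodge–Riemann form* on $IH_p^j$.

## 4. HIGHER ADJOINTS

We first show that the single form $\Omega=\Omega_\sigma$ on $L(\sigma)$ computes the Hodge–Riemann forms of all the fans $\Sigma_p$. We then find the poles of its principal minors.

### 4.1 Varying the Center

**Lemma 4.1.** *Let $u,u'\in L(\sigma)$ be homogeneous of degrees $a$ and $b$.*

1. *The function $\Omega(u,u')$ has at most simple poles along the hyperplanes $\ell_F=0$, and no other poles.*
2. *On the span of a facet $F$ we have $\ell_F\,\Omega(u,u')=c_F\,\Omega_F(u|_F,u'|_F)$, where $c_F>0$ depends only on normalizations.*
3. *If $p$ is interior and $a+b\le d$, then $\Omega(u,u')(p)=\langle\ell^{d-a-b}u,u'\rangle_p$.*

*Proof.* Fix a simplicial subdivision $\Delta$ of $\partial\sigma$. For an interior point $p$, subdivide $\sigma$ by the cones $s+\mathbb R_\ge p$ with $s\in\Delta$. The denominator in (3.1) for such a maximal cone is $x_0\Phi_s$. Here $x_0=\ell_F/\ell_F(p)$ for the facet $F$ containing $s$, and $\Phi_s$ is computed in $V/\mathbb Rp$.

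Thus every polar hyperplane of $\Omega(u,u')$ either spans a facet or contains $p$. Since $\Omega$ does not depend on $p$, this proves (1). Multiplying by $\ell_F$ and restricting to $\ell_F=0$ leaves only the terms with $s\subset F$, which proves (2).

For (3), let $\bar\ell$ be the conewise linear function on $V/\mathbb Rp$ induced by $\ell|_{\partial\sigma}$, so that $x_0=\ell-\bar\ell$. Write $u=\sum_r x_0^ru_r$ and $u'=\sum_r x_0^ru'_r$, where $u_r$ and $u_r'$ are conewise polynomial on $\Delta$. For a general $z$ with $\ell(z)=0$,
$$\Omega(u,u')(p+\varepsilon z)=\varepsilon^{-d}\sum_s\frac{1}{\Phi_s(z)}\Big(\sum_{r,r'}\varepsilon^{a+b-r-r'}(1-\varepsilon\bar\ell)^{r+r'-1}u_ru'_{r'}\Big)\Big|_s(z).$$
The coefficient of $\varepsilon^m$ in the inner sum is conewise polynomial of degree $m$. By Theorem 3.2 it contributes nothing when $m<d$. The terms with $r+r'\ge1$ have degree at most $a+b-1<d$ in $\varepsilon$. Hence the coefficient of $\varepsilon^d$ is $\bar\ell^{\,d-a-b}u_0u_0'$. Letting $\varepsilon\to0$ proves (3). $\square$

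Choose a homogeneous basis $\{e_a\}$ of $L(\sigma)$. For $0\le j\le d/2$, let $\Omega_{\le j}$ be the matrix of $\Omega$ on the basis elements of degree at most $j$.

A change of homogeneous basis is block triangular with constant diagonal blocks. Thus $\det\Omega_{\le j}$ is well defined up to a positive constant.

Since $L^c(\sigma)$ vanishes in degrees at most $d/2$, the classes $\ell^{\,j-\deg e_a}e_a$ with $\deg e_a\le j$ form a basis of $IH^j_p$. By Lemma 4.1(3), $\Omega_{\le j}(p)$ is the matrix of the Hodge–Riemann form in this basis.

**Definition 4.2.** The *$j$-th adjoint* of $P$ is
$$A_j=\det\Omega_{\le j}\cdot\prod_F\ell_F^{\,h_j(F)}.$$

Up to a constant, $A_j$ depends only on the cone $\sigma$. It is therefore covariant under projective transformations of $P$.

### 4.2 The Poles

To show that no factor $\ell_F$ cancels, we need a version of hard Lefschetz for centers that lie on a facet. It rests on the following elementary instance of descent for Hodge–Riemann structures.

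**Lemma 4.3.** *Let $H$ be a graded space with a perfect symmetric pairing of degree $d$ and a self-adjoint operator $\ell$ satisfying the conclusions of Theorem 3.3. Let $x$ be a self-adjoint operator of degree one that commutes with $\ell$ and has $x^2=0$. Suppose that $\ell$ satisfies hard Lefschetz of degree $d-1$ on $H/\ker x$. Then for $j\le d/2$, the Hodge–Riemann form is nondegenerate on $(\ker x/xH)^j$.*

*Proof.* The orthogonal complement of $\ker x$ is $xH$. So let $u\in\ker x$ have degree $j$, with $\ell^{d-2j}u\in xH$. We must show that $u\in xH$. This is clear if $d=2j$.

Otherwise, hard Lefschetz and the primitive decomposition in $H/\ker x$ give
$$\ell^{d-2j}u=x\,\ell^{d-2j-1}(w_0+\ell w_1),\qquad x\,\ell^{d-2j}w_0=0.$$
Replace $u$ by $u-xw_1$. Then $\ell^{d-2j+1}u=0$, so $u$ is primitive. Moreover,
$$\langle\ell^{d-2j}u,u\rangle=\langle \ell^{d-2j-1}w_0,xu\rangle=0.$$
The Hodge–Riemann relations force $u=0$. $\square$

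**Theorem 4.4.** *Let $0\le j\le d/2$. The adjoint $A_j$ is a homogeneous polynomial of degree*
$$\sum_F h_j(F)-\sum_{m\le j}(n-2m)\,g_m(\sigma).\tag{4.1}$$
*It has no zero in the interior of $\sigma$ or in the relative interior of a facet. In particular, the Hodge–Riemann determinant $\det\Omega_{\le j}$ has a pole of order exactly $h_j(F)$ along each facet $F$.*

*Proof.* Fix a facet $F$. The map $L(\sigma)\to L(F)$ is surjective, and $L(F)$ is free over $\mathbb R[V]/(\ell_F)$. We may therefore choose a basis of $L(\sigma)$ consisting of lifts of a basis of $L(F)$, together with a set $K$ of sections that vanish on $F$.

Exactly $h_j(F)$ of the lifts have degree at most $j$. Multiply their rows in $\Omega_{\le j}$ by $\ell_F$. By Lemma 4.1, the resulting matrix is regular at each $p$ in the relative interior of $F$, where it equals
$$\begin{pmatrix} c_F\,(\Omega_F)_{\le j}(p)&0\\ *&\Omega_K(p)\end{pmatrix}.\tag{4.2}$$
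Here $\Omega_K$ is the block indexed by the elements of $K$ of degree at most $j$.

It follows that $A_j$ has no poles, so it is a polynomial. The entry $\Omega(e_a,e_b)$ has degree $\deg e_a+\deg e_b-n$, which gives (4.1).

Theorem 3.3 shows that $A_j$ has no interior zero. Applied to $F$, it shows that the first diagonal block of (4.2) is invertible. It remains to prove that $\Omega_K(p)$ is invertible.

*An enlarged cone.* Take $v=p-\varepsilon p_0$ with $p_0$ interior to $\sigma$ and $\varepsilon>0$ small, and put $\sigma'=\sigma+\mathbb R_\ge v$. Then $p$ is interior to $\sigma'$. The fan $\partial\sigma'$ is the union of $D=\partial\sigma\setminus\{F\}$ and the star $S$ of $v$, which meet in $\partial F$. Let
$$H=L(\partial\sigma')/p^\perp L(\partial\sigma').$$
Let $x$ be the conewise linear function equal to $-\ell_F$ on $S$ and to $0$ on $D$. Since $x(x+\ell_F)=0$ and $\ell_F\in p^\perp$, we have $x^2=0$ on $H$.

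By Theorem 3.1, $L(S)=L(\partial F)[x]$, and there is an exact sequence
$$0\to xL(S)\to L(\partial\sigma')\to L(D)\to0.$$
The fan $D$ projects homeomorphically onto a half-space of $V/\mathbb Rp$. So $L(D)$ is free over the polynomial functions on that quotient, and the sequence stays exact modulo $p^\perp$. Hence
$$H/xH=L(D)/p^\perp L(D),\qquad H/\ker x=L(\partial F)/p^\perp L(\partial F).$$
The second module satisfies hard Lefschetz of degree $d-1$, so Lemma 4.3 applies.

In degrees at most $d/2$, the restrictions $L(\sigma)\to L(D)$ and $L(F)\to L(\partial F)$ are bijective, because $L^c(\sigma)$ and $L^c(F)$ vanish there. Therefore $(\ker x/xH)^j$ has the basis $\ell^{\,j-\deg e}e$, where $e\in K$ has degree at most $j$ and is extended by zero over $S$.

*Comparing the forms.* Let $\Sigma^\circ$ be the subdivision of $\sigma'$ with maximal cones $\sigma$ and $F+\mathbb R_\ge v$. Since $L(\sigma')$ is free, its restriction to $L(\partial\sigma')$ lifts to a homomorphism $\iota\colon L(\sigma')\to L(\Sigma^\circ)$.

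The interior cones of $\Sigma^\circ$ have dimension at least $d$. So both modules restrict bijectively to $L(\partial\sigma')$ in degrees at most $d/2$. For $e\in K$, the extension of $e$ by zero to $\Sigma^\circ$ is thus $\iota(\tilde e)$ for some $\tilde e\in L(\sigma')$.

Computing (3.1) on a simplicial subdivision of $\Sigma^\circ$ gives
$$\Omega_\sigma(e,e')=\Omega_{\sigma'}(\tilde e,\tilde e')\qquad(e,e'\in K).$$
By Lemma 4.1(3) for $\sigma'$, the matrix $\Omega_K(p)$ represents the Hodge–Riemann form on $(\ker x/xH)^j$. It is invertible by Lemma 4.3. $\square$

**Example 4.5.** The function $\Omega(1,1)=\sum_s1/\Phi_s$ is $n!$ times the volume of $\{\xi\in\sigma^\vee\mid\xi(p)\le1\}$. Its numerator $A_0$ is Warren's adjoint of the dual cone, which is the denominator of the Wachspress coordinates of $P$ [22, 16]. Formula (4.1) gives its familiar degree, the number of facets minus $n$. $\square$

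**Example 4.6.** Let $\sigma$ be generated by $a_1,\dots,a_r,b_1,\dots,b_s$, where $2\le r\le s$, subject to the single relation $\sum a_i=\sum b_k$. Write $p=\sum\alpha_ia_i+\sum\beta_kb_k$. The facets are simplicial, with equations $\alpha_i+\beta_k$. Put
$$\varphi(t)=\prod_i(t+\alpha_i),\qquad \psi(t)=\prod_k(\beta_k-t).$$
The module $L(\sigma)=\mathbb R[V][t]/(\varphi)$ consists of all conewise polynomials on the triangulation whose maximal cones each omit one $a_i$. Up to a positive constant,
$$\Omega(t^a,t^b)=\sum_i\frac{(-\alpha_i)^{a+b}}{\varphi'(-\alpha_i)\,\psi(-\alpha_i)}.$$
The Cauchy–Binet formula gives
$$A_j=\pm\sum_{|I|=j+1}\frac{\prod_{i\notin I}\psi(-\alpha_i)}{\prod_{i\notin I,\ i'\in I}(\alpha_i-\alpha_{i'})}\qquad(j<r).$$
This is Sylvester's sum for the principal subresultant of $\varphi$ and $\psi$ of order $j+1$. Its degree is $(r-j-1)(s-j-1)$, in agreement with (4.1). $\square$

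## 5. PROPERTIES OF HIGHER ADJOINTS

We now express the adjoints as minors of one polynomial matrix, and use this to study their zeros outside the cone.

### 5.1 The Failure of Hard Lefschetz

Let $\{e_a^\vee\}$ be the basis of $L^c(\sigma)$ dual to $\{e_a\}$, and write $e_a^\vee=\sum_bB_{ab}e_b$. Then $B=\Omega^{-1}$ is a symmetric matrix of polynomials, with
$$\deg B_{ab}=n-\deg e_a-\deg e_b.$$
It is a presentation matrix of $L(\partial\sigma)$. Let $B_{>j}$ be its principal block on the basis elements of degree greater than $j$. Formula (3.2) defines $IH_p$ for every nonzero real or complex point $p$.

**Theorem 5.1.** *Let $0\le j\le d/2$. There is a nonzero constant $c$ such that*
$$\det B_{>j}=c\,A_j\prod_F\ell_F^{\,\sum_{m>j}g_m(F)}.\tag{5.1}$$
*If $p$ lies on no facet hyperplane, then $\ell^{d-2j}\colon IH_p^j\to IH_p^{d-j}$ is bijective if and only if $A_j(p)\ne0$.*

*Proof.* For $k=\lfloor d/2\rfloor$ we have $\Omega_{\le k}=\Omega$, and so
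$$A_k\det B=\prod_F\ell_F^{\,h_k(F)}.$$
By Theorem 4.4, no $\ell_F$ divides $A_k$. Thus $A_k$ is constant. Jacobi's identity $\det B_{>j}=\det\Omega_{\le j}\cdot\det B$ now gives (5.1).

Let $E$ be the vector space with basis $\{e_a\}$. Reduce the presentation modulo $p^\perp$ and set $\ell=1$. This identifies $IH^j_p$ with the span $E_{\le j}$ of the basis elements of degree at most $j$. It identifies $IH_p^{d-j}$ with the quotient of $E$ by the rows of $B(p)$ for which $\deg e_a>j$.

The Lefschetz map is induced by the inclusion $E_{\le j}\subset E$. It is bijective exactly when those rows form a basis modulo $E_{\le j}$, that is, when $\det B_{>j}(p)\neq0$. $\square$

### 5.2 Hyperbolicity

A real form $A$ is *hyperbolic* with respect to $p$ if $A(p)\ne0$ and the polynomial $t\mapsto A(q+tp)$ has only real roots for every real $q$.

**Theorem 5.2.** *Let $d=2k$. Up to a constant, $A_{k-1}$ is the determinant of a symmetric matrix of linear forms, of size $g_k(\sigma)$, that is positive definite in the interior of $\sigma$. In particular, $A_{k-1}$ is hyperbolic with respect to every interior point.*

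*Proof.* The block $B_{>k-1}$ has size $g_k(\sigma)$, and its entries have degree $n-2k=1$. Facets have dimension $2k$, so $g_k(F)=0$. By (5.1), the determinant of this block is $cA_{k-1}$.

For interior $p$, the inverse of $B_{>k-1}(p)$ is the Schur complement of $\Omega_{\le k-1}(p)$ in $\Omega(p)$. It represents the intersection form on the orthogonal complement of $\ell\,IH_p^{k-1}$ in $IH_p^k$. That complement is the space of primitive classes. By Theorem 3.3, $(-1)^kB_{>k-1}(p)$ is positive definite.

The roots of $A_{k-1}(q+tp)$ are then eigenvalues of a real symmetric matrix. $\square$

Thus every polytope of even dimension lies in a canonical projective spectrahedron. For $k=1$ we recover the hyperbolicity [15] and symmetric determinantal representation [10] of the adjoint of a polygon.

## 6. DEGREES AND THE TWO-VARIABLE $g$-POLYNOMIAL

The degree of $A_0$ is $g_1(\sigma^\vee)$, while in dimension $2k$ the degree of $A_{k-1}$ is $g_k(\sigma)$. We construct a single polynomial that contains these degrees and both $g$-vectors.

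### 6.1 A Differential Equation

We work in the incidence algebra of the face lattice of $\sigma$, with product
$$(UW)[\rho,\tau]=\sum_{\rho\preceq\upsilon\preceq\tau}U[\rho,\upsilon]\,W[\upsilon,\tau].$$
On an interval $[\rho,\tau]$ of rank $r$, define
$$G(x,y)=\sum_jg_j(\tau/\rho)\,x^{r-j}y^j.$$
Define $M(w)=(k+1)\mu(\tau/\rho)\,w^k$ if $r=2k+1$, and $M(w)=0$ if $r$ is even. The following lemma extends McMullen's formula for the vertex links of a simplicial polytope [18].

**Lemma 6.1.** *We have $(\partial_x+\partial_y)\,G(x,y)=M(xy)\,G(x,y)$.*

*Proof.* Let $\kappa$ take the value $(y-x)^r$ on intervals of rank $r$. Equation (2.1) says that
$$G(y,x)=G(x,y)\,\kappa.$$
The derivation $\partial=\partial_x+\partial_y$ annihilates $\kappa$. Hence $(\partial G)G^{-1}$ is symmetric in $x$ and $y$.

Every monomial $x^ay^b$ occurring in $G-1$, and hence in $G^{-1}-1$, has $a>b$. Every monomial in $\partial G$ has $a\ge b$. By symmetry, $(\partial G)G^{-1}$ contains only monomials with $a=b$, and these are the ones occurring in $\partial G$. They arise by applying $\partial_x$ to the terms $\mu\,x^{k+1}y^k$, which gives $M(xy)$. $\square$

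**Theorem 6.2.** *Put $w_0=(1-x)(1-y)$ and $w_1=xy$. The value of $G(x,y)\,G(x-1,y-1)^{-1}$ on $[0,\sigma]$ is a polynomial*
$$\Gamma_\sigma(w_0,w_1)=\sum_{i+j\le d/2}g_{i,j}(\sigma)\,w_0^iw_1^j$$
*with integer coefficients. These satisfy $g_{0,j}(\sigma)=g_j(\sigma)$ and $g_{i,j}(\sigma^\vee)=g_{j,i}(\sigma)$.*

*Proof.* The factors $\kappa$ cancel when $x$ and $y$ are exchanged. So the given value is a symmetric polynomial with integer coefficients, and hence an integer polynomial in $w_0$ and $w_1$.

Let $U(t)=G(x-1+t,y-1+t)\,G(x-1,y-1)^{-1}$. By Lemma 6.1 we have $U'=M(w(t))\,U$ and $U(0)=1$, where
$$w(t)=(1-t)w_0+tw_1-t(1-t).$$
Iterated integration gives
$$\Gamma_\sigma=\sum\ \int_{1>t_1>\dots>t_s>0}\ \prod_{\nu=1}^s(k_\nu+1)\,\mu(\tau_\nu/\tau_{\nu-1})\,w(t_\nu)^{k_\nu}\,dt_\nu.\tag{6.1}$$
The sum runs over chains $0=\tau_0\prec\dots\prec\tau_s=\sigma$ whose steps have odd ranks $2k_\nu+1$.

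Each term has degree at most $(n-s)/2\le d/2$. Reversing the chains and replacing $t$ by $1-t$ proves the duality, since $\mu$ is self-dual. Finally $G(0,y-1)=1$, so setting $x=1$ gives $\Gamma_\sigma(0,y)=g(\sigma;y)$. $\square$

**Example 6.3.** For an $m$-gon there is one chain with $s=1$, for which $\mu=m-3$, and there are $2m$ chains with $s=3$. Thus
$$\Gamma_\sigma=(m-3)\left(w_0+w_1-\tfrac13\right)+\tfrac{2m}{6}=1+(m-3)(w_0+w_1).\qquad\square$$

**Lemma 6.4.** *Take coefficients with a negative index to be zero, and set $\Gamma_0=1$. Then*
$$(i+1)\,(g_{i+1,j}-g_{i+1,j-1})+(n-i-2j)\,g_{i,j}=\sum_k\ \sum_{\operatorname{codim}\tau=2k+1}(k+1)\,\mu(\sigma/\tau)\,g_{i-k,j}(\tau),$$
*where the left side is evaluated at $\sigma$.*

*Proof.* Let $W=G(x,y)\,G(x-T,y-T)^{-1}$, and now put $w_0=(T-x)(T-y)$. By homogeneity,
$$W[0,\sigma]=\sum g_{i,j}\,T^{n-2i-2j}w_0^iw_1^j.$$
Lemma 6.1 gives $\partial_TW=W\,M(w_0)$. At $T=1$ we have $\partial_Tw_0=1+w_0-w_1$. Comparing the coefficients of $w_0^iw_1^j$ proves the formula. $\square$

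**Theorem 6.5.** *For $0\le j\le d/2$ we have $g_{1,j}(\sigma)=\deg A_j$. Moreover, $g_{i,j}(\sigma)\ge0$ in each of the following cases.*

1. *$\min(i,j)\le1$.*
2. *$i+j=\lfloor d/2\rfloor$.*
3. *$P$ is simplicial or simple.*

*Proof.* For $i=0$, Lemma 6.4 reads
$$g_{1,j}-g_{1,j-1}=\sum_Fg_j(F)-(n-2j)\,g_j(\sigma).$$
Summing over $j$ gives (4.1). Case (1) now follows from Theorem 3.1, Theorem 4.4 and duality.

For (2), only the shortest possible chains in (6.1) contribute in degree $\lfloor d/2\rfloor$. They contribute through the linear part $(1-t)w_0+tw_1$ of $w(t)$, whose coefficients are nonnegative.

For (3), we may assume by duality that $P$ is simplicial. Then $\Gamma_\tau=1$ for every proper face $\tau$. For $j\ge1$, Lemma 6.4 becomes
$$(i+1)\,(g_{i+1,j-1}-g_{i+1,j})=(n-i-2j)\,g_{i,j}.$$
The factor $n-i-2j$ is positive whenever $g_{i,j}\ne0$. The claim follows by induction on $i$ and descending induction on $j$. $\square$

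### 6.2 Comparison with Kalai's Inequalities

Let $f_0$, $f_{d-1}$ and $f_{0,d-1}$ count the vertices, facets and vertex–facet incidences of $P$. Formula (4.1) gives
$$\deg A_1=f_{0,d-1}-(d-1)(f_0+f_{d-1})+(d+1)(d-2).$$
The nonnegativity of this number is Barnette's bound for facets when $P$ is simplicial [1], and Kalai's inequality $g_2\ge0$ when $d=4$ [12]. Kalai obtained further inequalities by convolving $g$-numbers and dual $g$-numbers [13]. These do not account for the degrees of the adjoints.

**Proposition 6.6.** *For $d=6$, the flag functional $\deg A_1$ is not a nonnegative combination of convolutions of toric $g$-numbers and dual toric $g$-numbers.*

*Proof.* For odd $r_1,\dots,r_s$, let the *word* $(r_1,\dots,r_s)$ denote the convolution of the functions $\mu$ in these ranks. Its *length* is $s$. Writing ranks as superscripts, Lemma 6.1 says that
$$(r-j)\,g^{r}_j+(j+1)\,g^r_{j+1}=\sum_k(k+1)\,\mu^{2k+1}*g^{r-2k-1}_{j-k}.\tag{6.2}$$
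By induction, $g^r_j$ is a combination of words of length at most $r-2j$. Every word of rank $r$ and length exactly $r-2j$ occurs with a positive coefficient. Duality reverses words.

Taking $j=0$ shows that words span all flag functionals. There are 13 words of rank 7, and the flag vectors of 6-polytopes span a space of dimension 13 [4]. So we may define a linear function $\chi$ on flag functionals by prescribing its values on words.

Set $\chi(7)=1$ and $\chi(5,1,1)=\chi(1,1,5)=2$. Let $\chi$ vanish on the other words of length 3. Let it equal $R$ on words of length 5 and $R^2$ on the word of length 7. From (6.2),
$$4g_2^6=(1,5)+2(3,3)+3(5,1),\qquad 3g_1^4=(1,3)+2(3,1),\qquad 2g_0^2=(1,1).$$
It follows that $5\chi(g^7_2)+3=\tfrac12+3$. So $\chi$ equals $\tfrac1{10}$ on $g_2^7$, and by symmetry on its dual.

Every other convolution whose longest words have length at most 3 is a nonnegative combination of words. The remaining convolutions have positive values when $R$ is large. Thus $\chi$ is nonnegative on all the convolutions in question. However, by (5.1),
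$$\chi(\deg A_1)=\chi\big(3g_2^7+g^7_3-g_2^6*\mu^1\big)=\tfrac3{10}+1-\tfrac32<0.\qquad\square$$

## 7. SUMMARY AND FUTURE WORK

### 7.1 Summary

Moving the center of a polytope deforms its irrational toric variety. Theorem 4.4 computes the poles of the resulting Hodge–Riemann determinants, whose numerators form a sequence of covariants beginning with the adjoint of Wachspress and Warren. Theorem 5.1 identifies their zero sets with the failure of hard Lefschetz. Theorem 5.2 gives a definite determinantal representation in every even dimension. Theorems 6.2 and 6.5 place the degrees in an array bordered by the toric $g$-vectors of the polytope and its dual.

### 7.2 Future Work

We were not able to prove the following statement.

**Conjecture 7.1.** *All the numbers $g_{i,j}(\sigma)$ are nonnegative.*

The first case not covered by Theorem 6.5 is $g_{2,2}$ for $d=10$.

Our results concern one family of deformations, those obtained by moving the center. We do not know how the adjoints factor when the polytope itself degenerates in the Hausdorff metric. By Example 4.5, $\det\Omega_{\le0}$ is the Laplace transform of a positive measure on the dual cone. We also do not know whether this holds for $|\det\Omega_{\le j}|$ when $j>0$.
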